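\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{prop}[Theo]{Proposition}
\theoremstyle{definition}
\newtheorem*{nota}{Notation}
\theoremstyle{remark}
\newtheorem*{rema*}{Remarks}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dD}{\dot{\Delta}}
\newcommand{\ww}{\tilde{\omega}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}


\begin{document}

\title[Axisymmetric Euler equations in critical spaces]
{A short proof of global existence for the axisymmetric Euler equations
in critical Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Abidi, Hmidi and Keraani on the
global well-posedness of the $3$D axisymmetric Euler equations without swirl
in $B^{1+3/p}_{p,1}$. The Lipschitz bound on the velocity is deduced from
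Cauchy's vorticity formula, without paraproducts or commutator estimates.
\end{abstract}
\maketitle

\section{Introduction}

The velocity $u$ and the pressure $\pi$ of an ideal fluid of constant density
filling $\RR^3$ solve the Euler system
$$
\mbox{(E)}\left\lbrace
\begin{array}{l}
\partial_t u+(u\cdot\nabla)u+\nabla \pi=0,\\
\diver u=0,\\
{u}_{| t=0}=u_0.
\end{array}
\right.
$$
This system is locally well posed in $H^s$ for $s>5/2$ \cite{Kato}, and in
the critical Besov spaces $B^{1+3/p}_{p,1}$ for $1\le p\le\infty$
\cite{Chae,PP,GLY}. By the Beale--Kato--Majda criterion \cite{BKM}, an $H^s$
solution persists as long as its vorticity $\omega=\curl u$ stays bounded.
Critical regularity requires finer information. Indeed, a recent preprint of
Yang \cite{Yang} constructs a solution in $B^{5/4}_{12,1}$ which breaks down
with bounded vorticity.

Write $x=(x_1,x_2,z)$ and $r=(x_1^2+x_2^2)^{1/2}$, and let
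$(e_r,e_\theta,e_z)$ be the cylindrical frame. We call a vector field
\emph{axisymmetric} if it has the form
$$
u=u^r(r,z)\,e_r+u^z(r,z)\,e_z,
$$
so that the absence of swirl is part of the definition. In this case
$$
\omega=\alpha\, r e_\theta,\qquad
\alpha:=\frac{\partial_zu^r-\partial_ru^z}{r},
$$
and the scalar $\alpha$ is constant along the trajectories of the fluid.
Ukhovskii and Yudovich \cite{UY} used this to construct global solutions.
Shirota and Yanagisawa \cite{SY} reached $H^s$ for all $s>5/2$, and Danchin
\cite{Danchin} treated vorticities $\omega_0\in L^\infty\cap L^{3,1}$ with
$\omega_0/r\in L^{3,1}$.

The critical case is due to Abidi, Hmidi and Keraani. In \cite{AHK1} they
proved global existence in $B^{1+3/p}_{p,1}$, $1<p\le\infty$, when
$\omega_0/r\in L^{3,1}$ and $\omega_0$ belongs to a subspace
$\widetilde B^0_{\infty,1}$ of $B^0_{\infty,1}$. In \cite{AHK2} they removed
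the last condition and included $p=1$. That result is used, for instance, in
the recent work \cite{DJ}. Our purpose is to give a simpler proof, covering
both versions.

\begin{nota}
i) The Besov spaces and the Lorentz space $L^{3,1}$ are defined in Section 2.

ii) We write $C_0$ for any constant of the form
$$
C\big(1+\|u_0\|_{B^{1+3/p}_{p,1}}+\|\omega_0/r\|_{L^{3,1}}\big),
$$
where $C\geq1$ depends only on $p$. We set
$\Phi_k(t)=C_0\exp(\cdots\exp(C_0t)\cdots)$, with $k$ exponentials.
\end{nota}

\begin{Theo}[Abidi, Hmidi, Keraani]\label{thm0}
Let $p\in[1,\infty]$, and let $u_0\in B^{1+3/p}_{p,1}$ be axisymmetric and
divergence free, with $\omega_0/r\in L^{3,1}$. Then {\rm (E)} has a unique
global solution $u\in\mathcal C(\RR_+;B^{1+3/p}_{p,1})$, and
$$
\|u(t)\|_{B^{1+3/p}_{p,1}}\le\Phi_3(t)\qquad\text{for all }t\ge0.
$$
\end{Theo}

\begin{rema*}
i) This contains the main theorem of \cite{AHK1}, which has the extra
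hypothesis $\omega_0\in\widetilde B^0_{\infty,1}$ and the weaker bound
$\Phi_4$.

ii) We quote the local theory for general data (Proposition \ref{local}), as
\cite{AHK1,AHK2} do. Every estimate that depends on the symmetry is proved
below.
\end{rema*}

The difficulty lies in bounding the vorticity in $\dot B^0_{\infty,1}$
\emph{linearly} in terms of $\int_0^t\|\nabla u\|_{L^\infty}$. In two
dimensions such a bound is due to Vishik \cite{Vishik}. We keep the scheme of
\cite{HK,AHK1,AHK2}: each dyadic block of $\omega_0$ is carried separately by
the flow, and one shows that the resulting field $\ww_q$ stays concentrated
near the frequency $2^q$. In \cite{AHK2} this is done through transport
estimates in the endpoint spaces $B^{-1}_{\infty,\infty}$ and
$B^1_{\infty,1}$. These require Bony's decomposition of the stretching term
and a study of the quotient $\ww_q^1/x_2$, including commutators with $1/x_2$.

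We replace that analysis by two observations. First, $\ww_q$ is the curl of an
explicit bounded field, which controls its low frequencies. Second, $\ww_q$ is
$re_\theta$ times a transported scalar, so the chain rule bounds its gradient
and controls its high frequencies. Both come from the classical formulas of
Cauchy and Weber, for which see \cite{Const}. A gradient bound of the second
kind appears in \cite[Section 3.3]{Yang}, for the particular vortex rings
constructed there.

We also give a direct proof of the known bound on $u^r/r$
\cite{SY,Danchin}. On a meridian plane this quotient is a Cartesian derivative
of $u$, and no cancellation in the Biot--Savart kernel is needed. A related
Cartesian representation is used in \cite{HR}. The final bound on
$\|u\|_{L^\infty}$ is Serfati's argument \cite{Serfati}, as in
\cite{AHK1,AHK2}.

Section 2 collects the classical material, and Section 3 contains the proof of
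Theorem \ref{thm0}.

\section{Notations and preliminaries}

We write $X\lesssim Y$ when $X\le CY$ with $C$ depending at most on $p$. The
Jacobian matrix of $v$ is $Dv$. Matrices are measured in operator norm, and
$\|\nabla v\|_{L^\infty}=\sup|Dv|$.

Fix a radial function $\chi\in\mathcal D(\RR^3)$ equal to $1$ near the origin,
and let $\varphi(\xi)=\chi(\xi/2)-\chi(\xi)$. For $q\in\ZZ$, let $S_q$ and
$\dD_q$ be the Fourier multipliers with symbols $\chi(2^{-q}\xi)$ and
$\varphi(2^{-q}\xi)$. We set
$$
\|f\|_{B^s_{p,1}}=\|S_0f\|_{L^p}+\sum_{q\ge0}2^{qs}\|\dD_qf\|_{L^p},
\qquad
\|f\|_{\dot B^0_{\infty,1}}=\sum_{q\in\ZZ}\|\dD_qf\|_{L^\infty}.
$$
We use Bernstein's inequalities freely (see \cite[Chapter 2]{BCD}). In
particular $B^{1+3/p}_{p,1}\hookrightarrow B^1_{\infty,1}\hookrightarrow C^1_b$.
Also, a multiplier which is smooth away from the origin and homogeneous of
degree $d$ acts on $\dD_qf$ with $L^\infty$ operator norm $O(2^{qd})$.

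If $v\in B^1_{\infty,1}$, then
$\|\nabla S_qv\|_{L^\infty}\lesssim2^q\|v\|_{L^\infty}$ tends to $0$ as
$q\to-\infty$. Hence
\begin{equation}\label{LP}
\nabla v=\sum_{q\in\ZZ}\dD_q\nabla v,
\end{equation}
with normal convergence in $L^\infty$. If moreover $\diver v=0$, then
$-\Delta v=\curl\curl v$, and therefore
\begin{gather}
\|\dD_qv\|_{L^\infty}\lesssim2^{-q}\|\dD_q\curl v\|_{L^\infty},\label{BS}\\
\|\nabla v\|_{L^\infty}\lesssim\|\curl v\|_{\dot B^0_{\infty,1}}
\lesssim\|v\|_{B^1_{\infty,1}}.\label{Lip}
\end{gather}

The space $L^{3,1}$ is defined by the norm
$\|f\|_{L^{3,1}}=\int_0^\infty s^{-2/3}f^*(s)\,ds$, where $f^*$ is the
nonincreasing rearrangement of $|f|$. This norm is unchanged by volume
preserving changes of variables. The rearrangement of $y\mapsto|x-y|^{-2}$ is a
constant times $s^{-2/3}$, so the Hardy--Littlewood inequality
$\int|fg|\le\int f^*g^*$ gives
\begin{equation}\label{HL}
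\int_{\RR^3}\frac{|f(y)|}{|x-y|^2}\,dy\lesssim\|f\|_{L^{3,1}}.
\end{equation}

We now recall the local theory. As usual, the pressure in (E) is understood to
be given by
\begin{equation}\label{pressure}
\nabla\pi=\sum_{q\in\ZZ}\nabla(-\Delta)^{-1}\diver\diver\dD_q(u\otimes u).
\end{equation}
For $p=\infty$ this convention excludes spurious solutions such as
$u=c(t)e_z$. The series converges normally in $L^\infty$, because
$B^1_{\infty,1}$ is an algebra. We write
$$
U(t):=\int_0^t\|\nabla u(\tau)\|_{L^\infty}\,d\tau.
$$

\begin{prop}\label{local}
Let $p\in[1,\infty]$ and $B=B^{1+3/p}_{p,1}$. For every divergence free
$u_0\in B$, the system {\rm (E)} has a unique maximal solution
$u\in\mathcal C([0,T^*[;B)$. If $T^*<\infty$, then $\|u(t)\|_B$ is unbounded
on $[0,T^*[$. Moreover
\begin{equation}\label{propag}
\|u(t)\|_B\le C\|u_0\|_B
\exp\Big(C\int_0^t\big(\|u\|_{L^\infty}+\|\nabla u\|_{L^\infty}\big)d\tau\Big).
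\end{equation}
\end{prop}

Existence and uniqueness, on a time interval depending only on a bound for
$\|u_0\|_B$, are in \cite[Theorem 1.1]{GLY}; see also \cite{Chae,PP} and
\cite[Theorem 7.1]{BCD}. The bound \eqref{propag} follows by Gronwall's lemma
from the standard estimates
\begin{gather*}
e^{-CU(t)}\|u(t)\|_B\lesssim\|u_0\|_B
+\int_0^te^{-CU(\tau)}\|\nabla\pi(\tau)\|_B\,d\tau,\\
\|\nabla\pi\|_B\lesssim\big(\|u\|_{L^\infty}+\|\nabla u\|_{L^\infty}\big)\|u\|_B,
\end{gather*}
which are in \cite[Theorem 3.14]{BCD} and \cite[Lemma 2.1]{GLY} respectively.

We turn to the symmetry. A continuous field $v$ is axisymmetric if and only if
$v(Qx)=Qv(x)$ for every orthogonal matrix $Q$ fixing $e_z$, the reflections
being what excludes swirl. This property is preserved by $\dD_q$, whose kernel
is radial, and by (E), thanks to uniqueness. Let $J$ be the matrix defined by
$$
Jx=(-x_2,x_1,0)=re_\theta.
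$$
If $v$ is axisymmetric and $C^1$, then away from the axis $\curl v=g\,Jx$ for
a scalar function $g=g(r,z)$. Differentiating $v^1=x_1v^r/r$, we also find
\begin{equation}\label{plane}
{v^r}/{r}=\partial_1v^1\qquad\text{at points where }x_1=0,\ r>0.
\end{equation}

From now on $u$ is the maximal solution with axisymmetric data
$u_0\in B^{1+3/p}_{p,1}$, and $t<T^*$. Since $\nabla u$ and $\nabla\pi$ are
continuous, $u$ is $C^1$ in $(t,x)$. Let $\psi=\psi_t$ be its flow and let
$\phi=\psi^{-1}$. These are $C^1$ diffeomorphisms of determinant $1$, and
$$
|D\psi|\le e^{U(t)},\qquad|D\phi|\le e^{U(t)}.
$$
They commute with the matrices $Q$ above, and so they preserve the axis. Along
any other trajectory we have $\frac{d}{dt}\log r=u^r/r$. Hence
\begin{equation}\label{stretch}
r(x)\le\Lambda(t)\,r(\phi(x)),\qquad
\Lambda(t):=\exp\int_0^t\|u^r(\tau)/r\|_{L^\infty}\,d\tau.
\end{equation}
By \eqref{plane} and rotation invariance, $1\le\Lambda(t)\le e^{U(t)}$.

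The push-forward of a vector field $w$ by the flow is
$$
\psi_*w:=(D\psi\,w)\circ\phi.
$$
The following identities are classical. We include their proof to show that
they hold at our level of regularity.

\begin{prop}\label{cauchy}
\begin{itemize}
\item[(i)] For every $C^1$ field $v$ we have, in the sense of distributions,
$$
\psi_*(\curl v)=\curl\big(D\phi^T\,(v\circ\phi)\big).
$$
\item[(ii)] The vorticity is given by Cauchy's formula $\omega(t)=\psi_*\omega_0$.
\item[(iii)] If $w=g\,Jx$ away from the axis, then $\psi_*w=(g\circ\phi)\,Jx$
there. Consequently $\|\psi_*w\|_{L^\infty}\le\Lambda(t)\|w\|_{L^\infty}$.
\end{itemize}
\end{prop}

\begin{proof}
(i) For $f,h\in C^1$ one has $\curl(f\nabla h)=\nabla f\times\nabla h$, as is
seen by mollifying $h$. For a matrix $M$ of determinant $1$ one has
$M^Ta\times M^Tb=M^{-1}(a\times b)$. Taking $M=D\phi$, we get
$$
\curl\sum_i(v^i\circ\phi)\nabla\phi^i
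=\sum_iM^T(\nabla v^i\circ\phi)\times M^Te_i
=M^{-1}\big((\curl v)\circ\phi\big),
$$
which is the claim.

(ii) By (E) and the equation $\partial_tD\psi_t=Du(t,\psi_t)D\psi_t$,
$$
\partial_t\big(D\psi_t^T\,u(t,\psi_t)\big)
=\nabla\Big[\big(\tfrac12|u|^2-\pi\big)(t,\psi_t)\Big].
$$
Integrating in time gives Weber's formula: $u(t)-D\phi^T(u_0\circ\phi)$ is a
gradient. We take the curl and apply (i).

(iii) Let $Q_\theta=e^{\theta J}$ be the rotation of angle $\theta$.
Differentiating $\psi(Q_\theta a)=Q_\theta\psi(a)$ at $\theta=0$ gives
$D\psi(a)Ja=J\psi(a)$, whence the formula. The bound follows from
\eqref{stretch}, since $|Jx|=r$.
\end{proof}

In particular, $\omega=\alpha\,Jx$ satisfies
\begin{equation}\label{alpha}
\alpha(t)=\alpha_0\circ\phi,\qquad
\|\omega(t)\|_{L^\infty}\le\Lambda(t)\|\omega_0\|_{L^\infty}.
\end{equation}

\section{Proof of Theorem \ref{thm0}}

By Proposition \ref{local}, it suffices to bound $u$ and $\nabla u$ in
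$L^\infty$. We begin with the stretching factor $\Lambda$. This is the only
place where the Lorentz hypothesis is used.

\begin{prop}\label{ur}
For all $t<T^*$,
$$
\|u^r(t)/r\|_{L^\infty}\lesssim\|\omega_0/r\|_{L^{3,1}}.
$$
In particular $\Lambda(t)\le e^{C_0t}$.
\end{prop}

\begin{proof}
By rotation invariance it is enough to consider a point $x$ with $x_1=0$ and
$r>0$. Since $\omega=\alpha\,Jx$, we have
$\Delta u^1=\partial_z\omega^2$ and $\omega^2(y)=y_1\alpha(y)$. So
\eqref{plane} and \eqref{LP} give
$$
\frac{u^r}{r}(x)=\partial_1u^1(x)
=\sum_{j\in\ZZ}\int_{\RR^3}2^{3j}h\big(2^j(x-y)\big)\,y_1\,\alpha(y)\,dy,
$$
where $h$ is the Schwartz function with
$\widehat h(\xi)=\xi_1\xi_3|\xi|^{-2}\varphi(\xi)$. Now
$\sum_j2^{3j}|h(2^j(x-y))|\lesssim|x-y|^{-3}$, and $|y_1|\le|x-y|$ because
$x_1=0$. Therefore, by \eqref{HL},
$$
\Big|\frac{u^r}{r}(x)\Big|\lesssim\int_{\RR^3}\frac{|\alpha(y)|}{|x-y|^2}\,dy
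\lesssim\|\alpha(t)\|_{L^{3,1}}.
$$
By \eqref{alpha}, the last norm equals $\|\alpha_0\|_{L^{3,1}}$.
\end{proof}

The next proposition is the main estimate.

\begin{prop}\label{main}
For all $t<T^*$,
$$
\|\omega(t)\|_{\dot B^0_{\infty,1}}\lesssim
\Lambda(t)\big(1+U(t)\big)\|\omega_0\|_{\dot B^0_{\infty,1}}.
$$
\end{prop}

\begin{proof}
We fix $t$ and omit it from the notation. For $q\in\ZZ$, put
$$
w_q=\dD_q\omega_0,\qquad c_q=\|w_q\|_{L^\infty},\qquad\ww_q=\psi_*w_q.
$$
By \eqref{LP} and Proposition \ref{cauchy} (ii), we have
$\omega=\sum_q\ww_q$ with uniform convergence. The field $w_q$ is the curl of
the smooth axisymmetric field $\dD_qu_0$. So $w_q=g\,Jx$ with $g=g(r,z)$ smooth
away from the axis. We estimate $\dD_j\ww_q$ in three ways.

\smallskip
\emph{Size.} Proposition \ref{cauchy} (iii) gives
\begin{equation}\label{b0}
\|\dD_j\ww_q\|_{L^\infty}\lesssim\|\ww_q\|_{L^\infty}\le\Lambda\,c_q.
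\end{equation}

\emph{Low frequencies.} By Proposition \ref{cauchy} (i), $\ww_q$ is the curl
of the field $D\phi^T(\dD_qu_0\circ\phi)$. By \eqref{BS}, this field is bounded
by $Ce^U2^{-q}c_q$. Hence
\begin{equation}\label{b1}
\|\dD_j\ww_q\|_{L^\infty}\lesssim2^{j-q}e^U c_q.
\end{equation}

\emph{High frequencies.} Away from the axis,
$Dw_q=g\,J+Jx\,(\nabla g)^T$. Applying this matrix to $e_\theta$, which is
orthogonal to $\nabla g$, we get $|g|\le|Dw_q|$. It follows that
$r|\nabla g|\le2|Dw_q|$. We now differentiate $\ww_q=(g\circ\phi)\,Jx$ and use
$r\le e^U\,r\circ\phi$, which follows from \eqref{stretch}:
$$
|D\ww_q|\le|g\circ\phi|+r\,|D\phi|\,|\nabla g\circ\phi|
\le\big(1+2e^{2U}\big)\|\nabla w_q\|_{L^\infty}\lesssim e^{2U}2^qc_q.
$$
This holds away from the axis. Since $\ww_q$ is continuous on $\RR^3$, it is
Lipschitz on $\RR^3$ with the same bound. Hence
\begin{equation}\label{b2}
\|\dD_j\ww_q\|_{L^\infty}\lesssim2^{-j}\|\nabla\ww_q\|_{L^\infty}
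\lesssim2^{q-j}e^{2U}c_q.
\end{equation}

\smallskip
Let $N=\lceil3U\rceil$, so that $e^{2U}\le2^N$. We use \eqref{b0} when
$|j-q|\le N$, and \eqref{b1} or \eqref{b2} otherwise. This gives
$$
\sum_{j\in\ZZ}\|\dD_j\ww_q\|_{L^\infty}
\lesssim\big((2N+1)\Lambda+2^{-N}e^{2U}\big)c_q
\lesssim\Lambda\,(1+U)\,c_q.
$$
Summing over $q$ completes the proof.
\end{proof}

It remains to apply Gronwall's lemma. To absorb constants into $C_0$, we use
the inequality $a+e^b\le e^{a+b}$ for $a,b\ge0$.

\begin{prop}\label{final}
For all $t<T^*$,
$$
\|\nabla u(t)\|_{L^\infty}+\|u(t)\|_{L^\infty}\le\Phi_2(t).
$$
\end{prop}

\begin{proof}
By \eqref{Lip} and Propositions \ref{ur} and \ref{main},
$$
U'(t)=\|\nabla u(t)\|_{L^\infty}\le C_0e^{C_0t}\big(1+U(t)\big).
$$
Thus $1+U(t)\le\exp(e^{C_0t})$, and then
$\|\nabla u(t)\|_{L^\infty}\le\Phi_2(t)$.

For the velocity itself we follow \cite{Serfati}. Let $k\in\ZZ$. By (E) and
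\eqref{pressure}, $\|\partial_tS_ku\|_{L^\infty}\lesssim2^k\|u\|_{L^\infty}^2$.
By \eqref{BS}, $\|u-S_ku\|_{L^\infty}\lesssim2^{-k}\|\omega\|_{L^\infty}$.
Hence
$$
\|u(t)\|_{L^\infty}\lesssim\|u_0\|_{L^\infty}
+2^k\int_0^t\|u\|_{L^\infty}^2\,d\tau+2^{-k}\|\omega(t)\|_{L^\infty}.
$$
We take the infimum over $k$. Since
$\|\omega(t)\|_{L^\infty}\le C_0e^{C_0t}$ by \eqref{alpha} and
Proposition \ref{ur}, we obtain
$$
\|u(t)\|_{L^\infty}^2\le C_0^2+C_0e^{C_0t}\int_0^t\|u\|_{L^\infty}^2\,d\tau.
$$
Gronwall's lemma gives
$\|u(t)\|_{L^\infty}^2\le C_0^2\exp(C_0te^{C_0t})$, and so
$\|u(t)\|_{L^\infty}\le\Phi_2(t)$.
\end{proof}

Inserting Proposition \ref{final} into \eqref{propag}, we find
$$
\|u(t)\|_{B^{1+3/p}_{p,1}}\le C_0\exp\big(C_0t\exp(e^{C_0t})\big)\le\Phi_3(t)
\qquad\text{for all }t<T^*.
$$
By Proposition \ref{local}, $T^*=\infty$ and the solution is unique.
Theorem \ref{thm0} is proved. \qed

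\begin{thebibliography}{99}

\bibitem{AHK1} H. Abidi, T. Hmidi and S. Keraani,
\emph{On the global existence for the axisymmetric Euler equations},
arXiv:math/0703144 (2007).

\bibitem{AHK2} H. Abidi, T. Hmidi and S. Keraani,
\emph{On the global well-posedness for the axisymmetric Euler equations},
Math. Ann. 347 (2010), 15--41.

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin,
\emph{Fourier Analysis and Nonlinear Partial Differential Equations},
Grundlehren Math. Wiss. 343, Springer, 2011.

\bibitem{BKM} J. T. Beale, T. Kato and A. Majda,
\emph{Remarks on the breakdown of smooth solutions for the 3-D Euler equations},
Comm. Math. Phys. 94 (1984), 61--66.

\bibitem{Chae} D. Chae,
\emph{Local existence and blow-up criterion for the Euler equations in the
Besov spaces}, Asymptot. Anal. 38 (2004), 339--358.

\bibitem{Const} P. Constantin,
\emph{An Eulerian--Lagrangian approach for incompressible fluids: local theory},
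J. Amer. Math. Soc. 14 (2001), 263--278.

\bibitem{Danchin} R. Danchin,
\emph{Axisymmetric incompressible flows with bounded vorticity},
Russian Math. Surveys 62 (2007), 475--496.

\bibitem{DJ} R. Danchin and I.-J. Jeong,
\emph{Global well-posedness for the incompressible Euler equations in an
endpoint Sobolev space}, arXiv:2607.17110 (2026).

\bibitem{GLY} Z. Guo, J. Li and Z. Yin,
\emph{Local well-posedness of the incompressible Euler equations in
$B^1_{\infty,1}$ and the inviscid limit of the Navier--Stokes equations},
J. Funct. Anal. 276 (2019), 2821--2830; arXiv:1612.01068.

\bibitem{HK} T. Hmidi and S. Keraani,
\emph{Incompressible viscous flows in borderline Besov spaces},
Arch. Ration. Mech. Anal. 189 (2008), 283--300.

\bibitem{HR} T. Hmidi and F. Rousset,
\emph{Global well-posedness for the Euler--Boussinesq system with axisymmetric
data}, J. Funct. Anal. 260 (2011), 745--796.

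\bibitem{Kato} T. Kato,
\emph{Nonstationary flows of viscous and ideal fluids in $\RR^3$},
J. Funct. Anal. 9 (1972), 296--305.

\bibitem{PP} H. C. Pak and Y. J. Park,
\emph{Existence of solution for the Euler equations in a critical Besov space
$B^1_{\infty,1}(\RR^n)$},
Comm. Partial Differential Equations 29 (2004), 1149--1166.

\bibitem{Serfati} P. Serfati,
\emph{Solutions $C^\infty$ en temps, $n$-log Lipschitz born\'ees en espace et
\'equation d'Euler},
C. R. Acad. Sci. Paris S\'er. I Math. 320 (1995), 555--558.

\bibitem{SY} T. Shirota and T. Yanagisawa,
\emph{Note on global existence for axially symmetric solutions of the Euler
system}, Proc. Japan Acad. Ser. A Math. Sci. 70 (1994), 299--304.

\bibitem{UY} M. R. Ukhovskii and V. I. Yudovich,
\emph{Axially symmetric flows of ideal and viscous fluids filling the whole
space}, J. Appl. Math. Mech. 32 (1968), 52--61.

\bibitem{Vishik} M. Vishik,
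\emph{Hydrodynamics in Besov spaces},
Arch. Ration. Mech. Anal. 145 (1998), 197--214.

\bibitem{Yang} C. Yang,
\emph{Finite-time blow-up with bounded vorticity for the three-dimensional
incompressible Euler equations}, arXiv:2612.32830 (2026).

\end{thebibliography}

\end{document}
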